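\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem{example}[theorem]{\bf Example}

\newcommand{\sa}{\mathcal{A}}
\newcommand{\sbb}{\mathcal{B}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\res}{{\restriction}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Bd}{\operatorname{Bd}}

\begin{document}

\title[Amalgamation and images of the pseudo-arc]{Amalgamation, span zero, and images of the pseudo-arc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that any two maps from continua onto an atriodic tree-like continuum can be amalgamated. As a consequence, a continuum has span zero if and only if it is an atriodic tree-like continuous image of the pseudo-arc.
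\end{abstract}

\maketitle

\section{Introduction}

\subsection{The pseudo-arc and its images}

A {\em continuum} is a nonempty compact connected metric space, and a {\em map} is a continuous function. A continuum is {\em tree-like} if it has arbitrarily fine finite open covers whose nerves are trees. It is {\em chainable} if the nerves can be taken to be paths. It is {\em decomposable} if it is a union of two proper subcontinua, and {\em hereditarily indecomposable} if no subcontinuum is decomposable. A {\em triod} is a continuum $K$ with a subcontinuum $C$ such that $K\setminus C$ is a union of three nonempty pairwise separated sets. A continuum that contains no triod is {\em atriodic}. Our reference for continuum theory is \cite{N}.

By a theorem of Bing \cite{B}, there is just one nondegenerate hereditarily indecomposable chainable continuum, the {\em pseudo-arc}. It maps onto every chainable continuum \cite{F, L62, Mio}. Its continuous images are called {\em weakly chainable}. They include all locally connected continua, so in general they have little in common with the arc. Mohler asked whether a weakly chainable continuum has to be chainable when it is also atriodic and tree-like (see \cite{HPB, OT}). Hoehn \cite{H} showed that it does not. We determine here exactly which continua have these three properties.

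\subsection{Span zero}

A continuum $X$ has {\em span zero} if for every continuum $Z$ and all maps $g_1,g_2\colon Z\to X$ with $g_1(Z)\subseteq g_2(Z)$ there is $z\in Z$ with $g_1(z)=g_2(z)$. The notion is due to Lelek \cite{L64}, and Davis \cite{D} proved that this formulation is equivalent to the original one. Chainable continua have span zero \cite{L64}, and so does Hoehn's example. Hoehn and Oversteegen \cite{HO} completed the classification of homogeneous plane continua by proving that the pseudo-arc is the only nondegenerate hereditarily indecomposable continuum of span zero.

The following necessary conditions have been known since 1984.

\begin{theorem}[Lelek \cite{L64}, Oversteegen--Tymchatyn \cite{OT}]\label{known}
Every continuum of span zero is atriodic, tree-like, and weakly chainable.
\end{theorem}

The converse of Theorem \ref{known} is the part of Mohler's question that Hoehn's example leaves open. The closest earlier results we know of are those of Oversteegen and Tymchatyn \cite{OT, OT2} and of Minc \cite{M93}. They require additional assumptions, for instance on all proper subcontinua or on the bonding maps of an inverse sequence.

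\subsection{Amalgamation}

Call a continuum $X$ an {\em amalgamation base} if for all continua $Y,Z$ and all surjective maps $f\colon Y\to X$ and $g\colon Z\to X$ there are a continuum $D$ and surjective maps $\phi\colon D\to Y$ and $\psi\colon D\to Z$ with $f\circ\phi=g\circ\psi$. Equivalently, some component of
\[
Y\times_X Z=\{(y,z)\in Y\times Z\colon f(y)=g(z)\}
\]
projects onto both $Y$ and $Z$.

For piecewise linear maps between arcs this is the mountain climbing theorem, see \cite{Hom}. Its discrete form, the amalgamation property of finite linear graphs, is what allowed Irwin and Solecki \cite{IS} to obtain the pseudo-arc from a projective Fra\"{i}ss\'{e} limit. Kwiatkowska \cite{K} proved a version for linear graphs with an involution. Her argument, like the argument of Solecki presented in \cite{K}, finds a large connected piece of $Y\times_X Z$ by means of the Steinhaus chessboard theorem. It depends on the linear order of the base.

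Continua of span zero are known to be amalgamation bases. So are the co-existentially closed continua, which are hereditarily indecomposable, while the circle is not. For these facts see Bankston \cite{Ba}.

\subsection{Results}

Our main theorem says that the base does not have to be linearly ordered, even approximately.

\begin{theorem}\label{main}
Every atriodic tree-like continuum is an amalgamation base.
\end{theorem}

\noindent This includes continua that do not have span zero, such as the one constructed by Ingram \cite{I}. From Theorem \ref{main} we obtain the converse of Theorem \ref{known}.

\begin{theorem}\label{span}
For a continuum $X$ the following are equivalent:
\begin{enumerate}
\item $X$ has span zero;
\item $X$ is atriodic, tree-like, and a continuous image of the pseudo-arc;
\item $X$ is atriodic, tree-like, and a continuous image of a continuum of span zero.
\end{enumerate}
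\end{theorem}

A surjective map $f\colon Y\to X$ is {\em confluent} if for every subcontinuum $L$ of $X$ each component of $f^{-1}(L)$ is mapped onto $L$. The first corollary answers a question from the Houston Problem Book \cite{HPB}. For open maps it is due to Kawamura \cite{Ka}.

\begin{corollary}\label{confluent}
Every confluent image of a continuum of span zero has span zero.
\end{corollary}

Minc \cite{M99} constructed a weakly chainable tree-like continuum without the fixed point property. The second corollary shows that every such example contains a triod.

\begin{corollary}\label{fpp}
Every weakly chainable atriodic tree-like continuum has the fixed point property.
\end{corollary}

In place of the chessboard we use counting modulo two. A generic piecewise linear map of an arc onto an arc that preserves the endpoints has an odd number of points in almost every fiber, and these points appear and disappear in pairs. This familiar fact gives one of the usual proofs of the mountain climbing theorem. We show that for any map from a continuum onto an atriodic tree-like continuum one can choose, approximately and continuously, an odd number of points in each fiber. Such a choice is a section of a sheaf of vector spaces over the two-element field.

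In Section 2 we learn how to cut and glue sections. Theorem \ref{main} is proved in Section 3, and Theorem \ref{span} and its corollaries in Section 4. In Appendix A we show that a tree-like continuum is atriodic exactly when all of its subcontinua are amalgamation bases.

\section{Sections over atriodic tree-like continua}

In this section and the next, $X$ is an atriodic tree-like continuum. Every subcontinuum of $X$ is again atriodic and tree-like. Tree-like continua are hereditarily unicoherent, that is, intersections of subcontinua are connected. Hence for $x,y\in X$ there is a smallest subcontinuum containing $x$ and $y$, which we denote by $[x,y]$.

We use two standard facts freely (see \cite[Chapter V]{N}). If no component of a compact metric space meets both of two given closed sets, then some clopen set contains the first of them and misses the second. If $A$ is a proper closed subset of a continuum, then every component of $A$ meets the boundary $\Bd(A)$.

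Let $\ff=\mathbb{Z}/2\mathbb{Z}$. A {\em sheaf} on $X$ is a space $\sa$ with a local homeomorphism onto $X$ whose fibers $\sa_x$, the {\em stalks}, are vector spaces over $\ff$, and in which addition is continuous. A {\em lift} of a map $\pi\colon W\to X$ is a map $s\colon W\to\sa$ with $s(w)\in\sa_{\pi(w)}$ for all $w$. A {\em section} over $A\subseteq X$ is a lift of the inclusion of $A$. The sections over $A$ form a vector space $\Gamma(A)$. We need only the following properties.

\smallskip
(S1) The set on which two lifts of the same map agree is open. In particular, the set of zeros of a section is relatively open.

(S2) A section over a closed set extends to an open neighborhood of that set (see \cite[Section II.9]{Br}).

(S3) A section over a component $C$ of a closed set $A$ extends to $A$.
\smallskip

\noindent For (S3), use (S2) to extend the section to a relatively clopen neighborhood of $C$ in $A$, and put zero on the rest of $A$.

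Fix a sheaf $\sa$ on $X$. For a subcontinuum $L$ of $X$ define
\[
R(L)=\text{the linear span of }\{c\in\Gamma(L)\colon c(z)=0\text{ for some }z\in L\}.
\]
The goal of this section is to prove the next two propositions.

\begin{proposition}\label{radical}
Let $L\subseteq K$ be subcontinua of $X$ and let $a\in\Gamma(K)$. If $a\res L\in R(L)$, then $a$ is a sum of two sections over $K$, each of which vanishes at some point of $L$. In particular, $a\in R(K)$.
\end{proposition}

\begin{proposition}[Grispolakis--Tymchatyn \cite{GT}]\label{weak}
Let $f$ be a map from a continuum $Y$ onto $X$. Then every subcontinuum of $X$ is the image of a subcontinuum of $Y$.
\end{proposition}

Although Proposition \ref{weak} is known, it takes only a few lines to derive it.

\begin{proof}[Proof that Proposition \ref{radical} implies Proposition \ref{weak}]
Let $\sa$ be the direct image under $f$ of the constant sheaf $\ff$. Its sections over a closed set $A$ are the continuous functions $f^{-1}(A)\to\ff$. Suppose that no component of $f^{-1}(L)$ is mapped onto the subcontinuum $L$. Then $f^{-1}(L)$ has a finite clopen partition in which each piece misses the fiber over some point of $L$. So the constant function $1$ satisfies $1\res L\in R(L)$, and Proposition \ref{radical} gives $1\in R(X)$. However, $R(X)=\{0\}$, because $Y$ is connected and $f$ is onto.
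\end{proof}

To prove Proposition \ref{radical} we need four lemmas. The first is classical, compare \cite{So}.

\begin{lemma}\label{three}
\begin{enumerate}
\item If three subcontinua of $X$ have a common point, then one of them is contained in the union of the other two.
\item For all $x,y,z\in X$ we have $x\in[y,z]$, or $y\in[x,z]$, or $z\in[x,y]$.
\item Every nonempty finite set $F\subseteq X$ contains points $p,q$ with $F\subseteq[p,q]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $L_1,L_2,L_3$ is a counterexample. The union $C$ of the three pairwise intersections is a continuum, and the sets $L_i\setminus C$ are nonempty and pairwise separated. So $L_1\cup L_2\cup L_3$ is a triod.

(2) The continuum $[x,y]$ is contained in $[x,z]\cup[y,z]$ and meets both summands. Hence there is a point $m$ common to all three. By (1) we have, say, $[m,x]\subseteq[m,y]\cup[m,z]$. Then $x\in[y,z]$.

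(3) Take $p,q\in F$ with $[p,q]$ maximal under inclusion. If $z\in F\setminus[p,q]$, then by (2) one of $[p,z]$ and $[q,z]$ is larger than $[p,q]$.
\end{proof}

\begin{lemma}\label{gates}
Let $L$ be a subcontinuum of $X$ and let $B$ be a closed set disjoint from $L$. There is a set $E\subseteq B$ with at most two points such that:
\begin{enumerate}
\item $E$ lies in the component of $X\setminus\Int(B)$ that contains $L$;
\item if $e,e'$ are distinct points of $E$, then $L\subseteq[e,e']$;
\item for every open $G\supseteq E$ there is an open $O\supseteq L$ with $\overline{O}\cap B=\emptyset$ and $\Bd(O)\subseteq G$.
\end{enumerate}
\end{lemma}

We call $E$ a {\em set of gates} from $L$ to $B$.

\begin{proof}
Consider the subcontinua that contain $L$ and meet $B$. By compactness, each of them contains a minimal one. The intersection of two distinct minimal ones is a smaller continuum containing $L$, so it misses $B$. By Lemma \ref{three}(1), there are at most two minimal ones. Form $E$ by choosing a point of $B$ in each.

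If $K$ is minimal, then the component of $K\setminus\Int(B)$ containing $L$ meets $B$, and so it equals $K$. This gives (1). If $e\neq e'$ are in $E$ and $x\in L$, then $e\notin[x,e']$ and $e'\notin[x,e]$. So (2) follows from Lemma \ref{three}(2).

For (3), let $S=L\cup(X\setminus G)$. The component of $S$ containing $L$ misses $E$, and therefore it misses $B$. Partition $S$ into closed sets $S_1\supseteq L$ and $S_2\supseteq S\cap B$. Take an open $O\supseteq S_1$ whose closure misses $S_2\cup B$. Then $\Bd(O)$ misses $S$, so it lies in $G$.
\end{proof}

\begin{lemma}\label{cut}
Let $A,P,Q\subseteq X$ be closed and let $c\in\Gamma(A)$ vanish at $z\in A$. Suppose that $z\in[u,v]$ for all $u\in P$ and $v\in Q$. Then there is $c'\in\Gamma(A)$ such that $c'(z)=0$, $c'=0$ on $P\cap A$, and $c'=c$ on $Q\cap A$.
\end{lemma}

\begin{proof}
The set $S=\{x\in A\colon c(x)\neq0\}$ is compact and misses $z$. So none of its components meets both $P$ and $Q$. Partition $S$ into closed sets $S_P\supseteq S\cap P$ and $S_Q\supseteq S\cap Q$. Let $c'=c$ on $A\setminus S_P$ and $c'=0$ on $A\setminus S_Q$. These two relatively open sets cover $A$, and $c$ vanishes on their intersection.
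\end{proof}

A {\em patch} is a pair $(O,c)$, where $O\subseteq X$ is open and $c\in\Gamma(\overline{O})$. The next lemma is the usual continuation argument along a tree.

\begin{lemma}\label{glue}
Let $(O_1,c_1),\ldots,(O_n,c_n)$ be patches. Suppose that for every $i$ and every $x\in\Bd(O_i)$ there is $j$ with $x\in O_j$ and $c_j(x)=c_i(x)$. Then for every continuum $L\subseteq O_1$ there is $a\in\Gamma(X)$ with $a\res L=c_1\res L$.
\end{lemma}

\begin{proof}
For each $i$, the sets
\[
O_j\setminus\{x\in\overline{O_i}\cap\overline{O_j}\colon c_i(x)\neq c_j(x)\},\qquad j=1,\ldots,n,
\]
together with $X\setminus\overline{O_i}$, form an open cover of $X$. Take a finite open cover $\mathcal{U}$ that refines these $n$ covers and whose nerve is a tree. Take it so fine that all members meeting $L$ lie in $O_1$. These members form a subtree, and we give them the label $1$.

We label the remaining members in the order of their distance from this subtree, so that a member with label $i$ lies in $O_i$. A new member $U$ has exactly one neighbor closer to the subtree, say with label $i$. Since $U$ meets $O_i$, there is $j$ such that $U\subseteq O_j$ and $c_j=c_i$ on $U\cap\overline{O_i}$. Give $U$ the label $j$.

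Let $a=c_i$ on each member with label $i$. These definitions agree on all overlaps.
\end{proof}

\begin{proof}[Proof of Proposition \ref{radical}]
We may assume that $K=X$. Write $a\res L=c_1+\dots+c_n$, where $n\geq1$ and $c_j$ vanishes at $z_j\in L$. By (S1) and (S2), there is an open $U\supseteq L$ such that the $c_j$ extend to $\overline{U}$ and add up to $a$ there. By Lemma \ref{three}(3), there are $p,q\in L$ such that $[p,q]$ contains every $z_j$.

Let $E$ be a set of gates from $L$ to $X\setminus U$, and put
\[
P=\{p\}\cup\{e\in E\colon p\in[q,e]\},\qquad Q=\{q\}\cup\{e\in E\colon p\notin[q,e]\}.
\]
No $e\in E$ lies in $[p,q]$. So if $p\notin[q,e]$, then $q\in[p,e]$ by Lemma \ref{three}(2). Together with Lemma \ref{gates}(2), this shows that $[p,q]\subseteq[u,v]$ for all $u\in P$ and $v\in Q$. Apply Lemma~\ref{cut} to each $c_j$ and add the results. We get $c\in\Gamma(\overline{U})$ with $c=0$ on $P\cap\overline{U}$ and $c=a$ on $Q\cap\overline{U}$.

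The open set
\[
G=X\setminus\{x\in\overline{U}\colon c(x)\neq0\text{ and }c(x)\neq a(x)\}
\]
contains $E$. By Lemma \ref{gates}(3), there is an open $O\supseteq L$ with $\overline{O}\subseteq U$ and $\Bd(O)\subseteq G$. Lemma \ref{glue} applies to the patches $(O,c\res\overline{O})$, $(X,0)$, $(X,a)$. It gives $a'\in\Gamma(X)$ that equals $c$ on $L$. Then $a'$ vanishes at $p$, and $a+a'$ vanishes at $q$.
\end{proof}

\section{Amalgamation over atriodic tree-like continua}

In this section we prove Theorem \ref{main}. We reduce it first to Proposition \ref{odd} and then to Proposition \ref{rep}.

A {\em degree} on a sheaf $\sa$ is a map $\deg\colon\sa\to\ff$ that is linear on each stalk. Note that a section over a continuum has constant degree.

\begin{proposition}\label{odd}
Let $\sa$ be a sheaf on $X$ with a degree. Suppose that some map from a continuum onto $X$ has a lift all of whose values have degree $1$. Then $\sa$ has a section over $X$ of degree $1$.
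\end{proposition}

We will apply this to the following sheaves. Let $f\colon Y\to X$ be a map from a continuum onto $X$, and let $\delta,\eta>0$. We denote all metrics by $d$. Let $\sa_x$ be the vector space with generators $[y]$, for $y\in Y$ with $d(f(y),x)<\eta$, and with relations $[y]=[y']$, for generators with $d(y,y')<\delta$. Each finite set $S\subseteq Y$ gives a function
\[
x\mapsto\sum_{y\in S}[y]\in\sa_x,
\]
defined on an open subset of $X$. Two such functions that agree at a point agree near that point, since the equality follows from finitely many relations. So there is a topology on the disjoint union of the $\sa_x$ that makes it a sheaf and makes these functions sections. We denote this sheaf by $\sa(f,\delta,\eta)$.

The formula $\deg[y]=1$ defines a degree on $\sa(f,\delta,\eta)$, and $y\mapsto[y]\in\sa_{f(y)}$ is a lift of $f$. So Proposition \ref{odd} provides a section of degree $1$.

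\begin{example}\label{fold}
Let $X=[0,3]$ and let $Y$ be an arc that $f$ takes monotonically from $0$ to $2$, back to $1$, and on to $3$. For $x\in[1,2]$ let $y_1(x),y_2(x),y_3(x)$ be the preimages of $x$ on the three laps. Thus $y_2(1)=y_3(1)$ and $y_1(2)=y_2(2)$. The section $[y_1]+[y_2]+[y_3]$ equals $[y_1]$ at $1$ and $[y_3]$ at $2$. So it extends along the first and the last lap to a section over $X$ of degree $1$. It differs from $[y_1]$ by a section that vanishes at $1$, from $[y_3]$ by a section that vanishes at $2$, and from $[y_2]$ by the sum of these two. This is the reason for working modulo $R(L)$.
\end{example}

\begin{proof}[Proof that Proposition \ref{odd} implies Theorem \ref{main}]
Let $f\colon Y\to X$ and $g\colon Z\to X$ be surjective maps of continua. Call a subset of $Y\times Z$ {\em full} if it projects onto both $Y$ and $Z$. Suppose that no component of $Y\times_XZ$ is full. Then $Y\times_XZ$ has a partition into clopen sets $F_1,\ldots,F_n$, none of which is full.

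Give $Y\times Z$ the maximum metric. Choose $\delta>0$ such that the open $\delta$-neighborhoods $F_i^\delta$ of the $F_i$ are not full and are at distance more than $\delta$ from each other. Fix $x_0\in X$. By compactness, there is $\eta>0$ such that:
\begin{itemize}
\item[(i)] if $d(f(y),g(z))<2\eta$, then $(y,z)$ is in some $F_i^\delta$;
\item[(ii)] if $d(f(y),x_0)<\eta$, then $d(y,f^{-1}(x_0))<\delta$, and likewise for $g$.
\end{itemize}
Let $a$ and $b$ be sections over $X$ of degree $1$ of $\sa=\sa(f,\delta,\eta)$ and $\sbb=\sa(g,\delta,\eta)$, respectively.

For each $i$ and $x$ define a bilinear form $\sa_x\times\sbb_x\to\ff$ by
\[
\langle[y],[z]\rangle_i=1\iff(y,z)\in F_i^\delta.
\]
By (i) and the choice of $\delta$, the form respects the relations, and $\sum_i\langle[y],[z]\rangle_i=1$. Therefore $\sum_i\langle a(x_0),b(x_0)\rangle_i=\deg a(x_0)\cdot\deg b(x_0)=1$. Fix $i$ with $\langle a(x_0),b(x_0)\rangle_i=1$.

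The set $F_i^\delta$ is not full. By symmetry, we may assume that it misses $Y\times\{z_0\}$ for some $z_0\in Z$. The function
\[
z\mapsto\langle a(g(z)),[z]\rangle_i
\]
is locally constant on $Z$ and vanishes at $z_0$. So it vanishes everywhere. By (ii), $b(x_0)$ is a sum of elements $[z]$ with $g(z)=x_0$. Hence $\langle a(x_0),b(x_0)\rangle_i=0$, a contradiction.
\end{proof}

We will prove Proposition \ref{odd} by considering a minimal counterexample. For this we need a stronger statement, which records how the section is related to the lift, as in Example~\ref{fold}.

For a continuum $W$, let $C(W)$ be the compact space of its subcontinua with the Hausdorff metric. Any two nested subcontinua are joined by an increasing path in $C(W)$. A {\em Whitney map} is a map $\mu\colon C(W)\to[0,\infty)$ that vanishes on singletons and is strictly increasing with respect to inclusion. Such a map always exists. For these facts, and for the following parametrization, see Kelley \cite{Ke}.

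Let $W$ be hereditarily indecomposable and fix a Whitney map $\mu$. The subcontinua containing a point $w$ are nested. So for $0\leq t\leq\mu(W)$ there is exactly one subcontinuum $M(w,t)$ that contains $w$ and satisfies $\mu(M(w,t))=t$. By uniqueness and compactness, $M(w,t)$ depends continuously on $(w,t)$.

Let $\sa$ be a sheaf on $X$, let $\pi\colon W\to X$ be a map, and let $s$ be a lift of $\pi$. We write $\pi M$ for $\pi(M)$. Define a subspace of $\sa_{\pi(w)}$ by
\[
N(w,t)=\text{the linear span of }\{c(\pi(w))\colon c\in R(\pi M(w,u)),\ 0\leq u\leq t\}.
\]
For $M\in C(W)$, we say that $a\in\Gamma(\pi M)$ {\em represents} $M$ if
\[
s(w)+a(\pi(w))\in N(w,\mu(M))\quad\text{for every }w\in M.
\]

\begin{proposition}\label{rep}
Let $W$, $\pi$, $\sa$, and $s$ be as above. Then every subcontinuum of $W$ is represented by some section.
\end{proposition}

\begin{proof}[Proof that Proposition \ref{rep} implies Proposition \ref{odd}]
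Every continuum is a continuous image of a hereditarily indecomposable continuum \cite{MT, HMP}. So we may assume that the given map is $\pi\colon W\to X$, with $W$ hereditarily indecomposable. Let $s$ be the given lift and let $a\in\Gamma(X)$ represent $W$. A section over a continuum that vanishes somewhere has degree $0$. Hence all elements of $N(w,\mu(W))$ have degree $0$, and $\deg a=\deg s=1$.
\end{proof}

It remains to prove Proposition \ref{rep}. We begin with two lemmas.

\begin{lemma}\label{open}
\begin{enumerate}
\item Let $\Omega\subseteq W$ be open and let $\sigma$ be a lift of $\pi\res\Omega$. Then the set $\{(w,t)\colon\sigma(w)\in N(w,t)\}$ is open in $\Omega\times[0,\mu(W)]$.
\item Let $U\subseteq X$ be open and let $a\in\Gamma(U)$. Then the set of all $M$ such that $\pi M\subseteq U$ and $a\res\pi M$ represents $M$ is open in $C(W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
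(1) Let $\sigma(w)=\sum_jc_j(\pi(w))$, where $c_j$ is a section over $\pi M(w,u_j)$ that vanishes somewhere and $u_j\leq t$. Extend $c_j$ to an open set $U_j$. If $(w',t')$ is close to $(w,t)$, then the continuum $\pi M(w',\min(u_j,t'))$ is close to $\pi M(w,u_j)$. So it lies in $U_j$ and meets the open set of zeros of $c_j$. Moreover, $\sigma(w')=\sum_jc_j(\pi(w'))$ by (S1). Hence $\sigma(w')\in N(w',t')$.

(2) Apply (1) to $\sigma=s+a\circ\pi$ on $\pi^{-1}(U)$. The condition on $M$ says that the compact set $M\times\{\mu(M)\}$ lies in the resulting open set.
\end{proof}

\begin{lemma}\label{onepoint}
Let $M\in C(W)$ and $a\in\Gamma(\pi M)$.
\begin{enumerate}
\item If $a(\pi(w))\in N(w,\mu(M))$ for some $w\in M$, then $a\in R(\pi M)$.
\item Suppose that some section represents $M$. Then the sections representing $M$ form a coset of $R(\pi M)$, and $a$ is one of them as soon as $s(w)+a(\pi(w))\in N(w,\mu(M))$ for a single $w\in M$.
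\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $a(\pi(w))=\sum_{j=1}^nc_j(\pi(w))$, where $w\in M_1\subseteq\dots\subseteq M_n\subseteq M$ and $c_j\in R(\pi M_j)$. We use induction on $n$. If $n=0$, then $a$ vanishes at $\pi(w)$. If $n>0$, the inductive hypothesis applied to $M_n$ gives $a\res\pi M_n+c_n\in R(\pi M_n)$. So $a\res\pi M_n\in R(\pi M_n)$, and Proposition~\ref{radical} gives $a\in R(\pi M)$.

(2) Let $b$ represent $M$. By the definition of $N$, so does every element of $b+R(\pi M)$. If $s(w)+a(\pi(w))\in N(w,\mu(M))$ for one $w\in M$, then $a+b\in R(\pi M)$ by (1).
\end{proof}

\begin{proof}[Proof of Proposition \ref{rep}]
The compact set $s(W)$ is covered by the images of finitely many sections $g_1,\ldots,g_k$ over open sets. Passing to a subsheaf can only make the spaces $N(w,t)$ smaller, so we may assume that these sections generate $\sa$. In particular, all stalks are finite.

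Suppose that the proposition fails. By (S2) and Lemma \ref{open}(2), the subcontinua that are not represented form a closed subset of $C(W)$. Take one with the least value of $\mu$. It is not a singleton, since $\{w\}$ is represented by $s(w)$. Replace $W$ by this subcontinuum and $X$ by its image, and rescale $\mu$. We arrive at the following situation:
\begin{center}
$\pi$ is onto, $\mu(W)=1$, and $W$ is the only member of $C(W)$ that is not represented.
\end{center}

Say that $\sa$ is {\em constant} over an open set $V$ if there are sections over $V$ whose values form a basis of $\sa_x$ for each $x\in V$. Every nonempty open subset of $X$ contains a nonempty open $V$ of this kind. Indeed, the domains of the $g_j$, and the sets of zeros of the sums of distinct $g_j$, are finitely many open sets. It is enough that $V$ be contained in or disjoint from each of them.

We will reach a contradiction through five claims.

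\medskip
\noindent{\bf Claim 1.} No section over $X$ agrees at any point with a section that represents a proper subcontinuum of $W$. In particular, $\pi M\neq X$ whenever $M\neq W$.

\begin{proof}
Suppose that $a\in\Gamma(X)$ does agree with such a section at some point. Then for some $t<1$ the set
\[
H=\{w\in W\colon s(w)+a(\pi(w))\in N(w,t)\}
\]
is nonempty. It is open by Lemma \ref{open}(1). Given $w'\in W$, choose $t'\in[t,1)$ so close to $1$ that $M'=M(w',t')$ meets $H$. By Lemma \ref{onepoint}(2), $a\res\pi M'$ represents $M'$. So $s(w')+a(\pi(w'))\in N(w',1)$. As $w'$ was arbitrary, $a$ represents $W$, which is impossible.
\end{proof}

\noindent{\bf Claim 2.} There is $t_0<1$ with the following property. Let $M'\subseteq M$ be proper subcontinua of $W$ with $\mu(M')\geq t_0$. Then restriction to $\pi M'$ takes $R(\pi M)$ into $R(\pi M')$, and it takes sections representing $M$ to sections representing $M'$.

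\begin{proof}
Let $\sa$ be constant over a nonempty open set $V$. Choose $w_0\in\pi^{-1}(V)$ for which the dimension of $N(w_0,1)$ is largest. Take sections $v_1,\ldots,v_n$ over $V$ that are linearly independent at every point and whose values at $\pi(w_0)$ form a basis of $N(w_0,1)$. By Lemma~\ref{open}(1), there are $t_0<1$ and an open neighborhood $H\subseteq\pi^{-1}(V)$ of $w_0$ such that $v_i(\pi(w))\in N(w,t_0)$ for all $i$ and all $w\in H$. By the choice of $w_0$,
\[
N(w,t_0)=N(w,1)\quad\text{for all }w\in H.
\]
Increase $t_0$, keeping it below $1$, so that every subcontinuum with $\mu\geq t_0$ meets $H$.

Now let $M'\subseteq M$ be as in the claim and pick $w\in M'\cap H$. Then $N(w,\mu(M))=N(w,\mu(M'))$. The two assertions follow from the two parts of Lemma \ref{onepoint}, applied to $M'$ and $w$.
\end{proof}

Let $L$ be a proper subcontinuum of $X$. Call $a\in\Gamma(L)$ {\em admissible} if it represents some $M$ with $\pi M=L$. Admissible sections over $L$ exist by Proposition \ref{weak}. By Lemma \ref{onepoint}(2), they form a union of cosets of $R(L)$. In particular,
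\begin{equation}\label{agree}
\text{a section over $L$ that agrees somewhere with an admissible one is admissible.}
\end{equation}
Let $m(L)$ be the number of these cosets. It is finite, since stalks are finite and two sections that agree at a point lie in the same coset.

By Claim 1, $X$ is nondegenerate. Fix a Whitney map $\nu$ on $C(X)$ with $\nu(X)=1$, and let $\cl_r=\{L\in C(X)\colon r<\nu(L)<1\}$.

\medskip
\noindent{\bf Claim 3.} There is $r<1$ such that for all $L'\subseteq L$ in $\cl_r$ the following hold:
\begin{itemize}
\item[(a)] restriction takes $R(L)$ into $R(L')$;
\item[(b)] a section over $L$ is admissible if and only if its restriction to $L'$ is admissible;
\item[(c)] for every admissible $a\in\Gamma(L')$ there is an admissible $b\in\Gamma(L)$ such that $a+b\res L'\in R(L')$;
\item[(d)] if $a$ is a section over an open neighborhood of $L$ and $a\res L$ is admissible, then $a\res K$ is admissible for all $K\in C(X)$ close enough to $L$.
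\end{itemize}

\begin{proof}
The set $\{\pi M\colon\mu(M)\leq t_0\}$ is compact and, by Claim 1, does not contain $X$. So it misses $\cl_{r_0}$ for some $r_0<1$. Let $L'\subseteq L$ be in $\cl_{r_0}$. By Proposition \ref{weak}, there is $M$ with $\pi M=L$, and every such $M$ contains a continuum $M'$ with $\pi M'=L'$. We have $\mu(M')>t_0$. Claim 2 now shows that (a) holds and that admissible sections restrict to admissible sections. By Proposition \ref{radical}, the induced map
\begin{equation}\label{inj}
\Gamma(L)/R(L)\longrightarrow\Gamma(L')/R(L')
\end{equation}
is injective. Hence $m(L)\leq m(L')$.

Next, let $L\in\cl_{r_0}$. Take sections $a_1,\ldots,a_{m(L)}$ over an open neighborhood of $L$ whose restrictions to $L$ run through the admissible cosets. By Lemma \ref{open}(2), the continua $M$ that are not represented by a restriction of any $a_i$ form a compact set. None of them has image $L$. So, for all $K$ close enough to $L$,
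\begin{equation}\label{near}
\text{every admissible coset over $K$ contains one of the sections $a_i\res K$.}
\end{equation}
In particular, $m(K)\leq m(L)$ for such $K$.

Let $m_0$ be the least value of $m$ on $\cl_{r_0}$, and let it be attained at $L_0=\pi M(w_0,u_0)$, where $u_0<1$. By the previous paragraph, there is an open neighborhood $H$ of $w_0$ such that for $w\in H$ we have $\pi M(w,u_0)\in\cl_{r_0}$ and $m(\pi M(w,u_0))=m_0$. The continua $M$ that miss $H$ or satisfy $\mu(M)\leq u_0$ form a compact set not containing $W$. By Claim 1, there is $r\in[r_0,1)$ such that none of their images is in $\cl_r$. Each $L\in\cl_r$ is the image of some continuum, and therefore it contains $\pi M(w,u_0)$ for some $w\in H$. It follows that $m(L)=m_0$ for all $L\in\cl_r$.

Consequently, for $L'\subseteq L$ in $\cl_r$ the injection \eqref{inj} takes the admissible cosets over $L$ onto those over $L'$. This gives (b) and (c). For (d), take $a_1=a$ in \eqref{near}. There are $m_0$ admissible cosets over $K$ and only $m_0$ sections $a_i\res K$, so all of these sections are admissible.
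\end{proof}

Fix such an $r$ and write $\cl=\cl_r$. Every proper subcontinuum of $X$ is contained in a member of $\cl$.

\medskip
\noindent{\bf Claim 4.} The continuum $X$ is indecomposable.

\begin{proof}
Suppose that $X=L_1\cup L_2$, where $L_1,L_2$ are proper subcontinua. Take proper subcontinua $L_i^n\supseteq L_i$ that converge to $X$. Then $L_1^n\cap L_2^n$ converges to $X$ as well. Indeed, it contains $L_1\cap L_2$; a point outside $L_2$ has a neighborhood contained in $L_1$ and is a limit of points of $L_2^n$; and the same holds with the indices exchanged. So we may assume that $L=L_1\cap L_2$ is in $\cl$.

Take an admissible $a_1\in\Gamma(L_1)$. By (b) and (c), there is $a_2\in\Gamma(L_2)$ such that on $L$ we have $a_1+a_2=c_1+\dots+c_n$, where $c_j\in\Gamma(L)$ vanishes at $z_j\in L$. Extend all of these sections to neighborhoods of their domains. Choose an open $U\supseteq L$ with $L_1\not\subseteq U$ such that they are all defined on $\overline{U}$ and the identity holds there.

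Let $P=L_1\setminus U$ and $Q=L_2\setminus U$. These sets are closed and disjoint. If $u\in P$ and $v\in Q$, then $u\notin[z_j,v]\subseteq L_2$ and $v\notin[z_j,u]\subseteq L_1$. So $z_j\in[u,v]$ by Lemma \ref{three}(2). Applying Lemma \ref{cut} to each $c_j$ and adding, we get $c\in\Gamma(\overline{U})$ with $c=0$ on $P\cap\overline{U}$ and $c=a_1+a_2$ on $Q\cap\overline{U}$. Then $a_1$ on $P$, $a_1+c$ on $\overline{U}$, and $a_2$ on $Q$ together define a section over $X$. It agrees with $a_1$ on the nonempty set $P$, contrary to Claim 1.
\end{proof}

For $x\in L\in\cl$ define
\[
T(x,L)=\{a(x)\colon a\in\Gamma(L)\text{ is admissible}\},\qquad T(x)=\bigcap_{x\in L\in\cl}T(x,L).
\]
The sets $T(x,L)$ are finite and nonempty, and by (b) they decrease as $L$ grows. By Claim~4, the union of two intersecting members of $\cl$ is in $\cl$. Hence $T(x)=T(x,L_x)$ for some $L_x\in\cl$ containing $x$. In particular, $T(x)\neq\emptyset$. We also obtain the following property.

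\smallskip
$(*)$ Let $C$ be a proper subcontinuum of $X$, let $x\in C$ and $v\in T(x)$, and let $E\subseteq C$ be finite. Then there is $c\in\Gamma(C)$ with $c(x)=v$ and $c(e)\in T(e)$ for all $e\in E$.
\smallskip

\noindent To see this, take a member of $\cl$ that contains $C$ and all $L_e$ for $e\in E$. Take an admissible section over it with value $v$ at $x$, and restrict this section to $C$.

\medskip
\noindent{\bf Claim 5.} There are a nonempty open set $V$ and sections $v_1,\ldots,v_l\in\Gamma(V)$ such that $T(x)=\{v_1(x),\ldots,v_l(x)\}$ for all $x\in V$.

\begin{proof}
Lemma \ref{three}(3), applied to a sufficiently dense finite set, gives distinct points $p,q$ with $\nu([p,q])>r$. By the compactness of $\{K\in C(X)\colon\nu(K)\leq r\}$, there are an open neighborhood $U$ of $p$ and a closed neighborhood $B$ of $q$, disjoint from $U$, such that every continuum $K$ meeting both of them has $\nu(K)>r$. Let $A=X\setminus\Int(B)$. For $x\in U$ let $C_x$ be the component of $x$ in $A$. It meets $B$, so $C_x\in\cl$.

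We first show that
\begin{equation}\label{local}
T(x)=T(x,C_x)\quad\text{for all }x\in U.
\end{equation}
Let $a\in\Gamma(C_x)$ be admissible and let $C_x\subseteq L\in\cl$. We have to show that $a(x)\in T(x,L)$. By (c), there is $b\in\Gamma(L)$ such that $c=a+b\res C_x$ is in $R(C_x)$. Let $E\subseteq C_x$ be a set of gates from $\{x\}$ to $B$.

For $e\in E$ we have $[x,e]\in\cl$, so $c\res[x,e]\in R([x,e])$ by (a). By Proposition \ref{radical}, $c$ is a sum of two sections over $C_x$, each with a zero in $[x,e]$. Apply Lemma \ref{cut} to both, with $P=\{e\}$ and $Q=\{x\}$, and add. We get $c_e\in\Gamma(C_x)$ with $c_e(x)=c(x)$ and $c_e(e)=0$.

Suppose that $E$ consists of two points $e,e'$. Then $c_e+c_{e'}$ vanishes at $x$, and $x\in[e,e']$. Lemma \ref{cut} gives $h\in\Gamma(C_x)$ with $h(x)=0$, $h(e)=0$, and $h(e')=c_e(e')$. So $c_e+h$ vanishes at both $e$ and $e'$.

In every case there is $c'\in\Gamma(C_x)$ that vanishes on $E$ and satisfies $c'(x)=c(x)$. Extend $c'$ to $A$ by (S3). Lemma \ref{gates}(3), with $G=X\setminus\{y\in A\colon c'(y)\neq0\}$, gives an open $O\ni x$ such that $\overline{O}\subseteq A$ and $c'=0$ on $\Bd(O)$. Let $c''\in\Gamma(X)$ equal $c'$ on $\overline{O}$ and $0$ outside $O$. The section $b+c''\res L$ has value $a(x)$ at $x$. Its restriction to $C_x$ is admissible by \eqref{agree}, so it is itself admissible by (b). This proves \eqref{local}.

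Next, let $x\in U$ and $v\in T(x)$. Take a section $a$ over an open neighborhood of $C_x$ such that $a\res C_x$ is admissible and $a(x)=v$. We show that $a(x')\in T(x')$ for all $x'$ close to $x$. If not, there are $x_n\to x$ with $a(x_n)\notin T(x_n)$. We may assume that $C_{x_n}$ converges to a continuum $K$. Then $x\in K\subseteq C_x$ and $K$ meets $B$, so $K\in\cl$. By (b) and (d), $a\res C_{x_n}$ is admissible for large $n$. This contradicts \eqref{local}.

Finally, let $\sa$ be constant over a nonempty open $U'\subseteq U$, and choose $x\in U'$ for which $T(x)$ has the largest number of elements. Extend these elements to sections $v_1,\ldots,v_l$ over $U'$ that are distinct at every point. By the previous paragraph and (S1), there is an open neighborhood $V\subseteq U'$ of $x$ such that $v_i(x')\in T(x')$ for all $i$ and all $x'\in V$. By the choice of $x$, the set $T(x')$ has no other elements.
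\end{proof}

We can now finish the proof. Choose an open set $V'$ and a closed set $B$ with nonempty interior such that $B\subseteq V'\subseteq\overline{V'}\subseteq V$. Call a patch $(O,c)$ {\em good} if $\Bd(O)\subseteq V'$ and $c(y)\in T(y)$ for all $y\in\Bd(O)$.

For every $x\in\overline{V'}$ and every $i\leq l$ there is a good patch $(O,c)$ with $x\in O$ and $c(x)=v_i(x)$. If $x\in V'$, restrict $v_i$ to a small closed neighborhood of $x$. Otherwise $x\notin B$. Let $C$ be the component of $x$ in $A=X\setminus\Int(B)$, and let $E\subseteq C$ be a set of gates from $\{x\}$ to $B$. By $(*)$ and (S3), there is $c\in\Gamma(A)$ with $c(x)=v_i(x)$ and $c(e)\in T(e)$ for $e\in E$. By Claim 5 and (S1), the set
\[
G=\{y\in V'\colon y\notin A\text{ or }c(y)\in T(y)\}
\]
is open, and it contains $E$. Lemma \ref{gates}(3) gives an open $O\ni x$ with $\overline{O}\subseteq A$ and $\Bd(O)\subseteq G$. The patch $(O,c\res\overline{O})$ is as required.

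By (S1) and the compactness of $\overline{V'}$, finitely many good patches serve all pairs $(x,i)$. By Claim 5, they satisfy the hypothesis of Lemma \ref{glue}. Fix $x\in V'$, and list first a patch that serves $(x,1)$. Lemma \ref{glue}, with $L=\{x\}$, gives $a\in\Gamma(X)$ with $a(x)=v_1(x)\in T(x)$. So $a$ agrees at $x$ with an admissible section. This contradicts Claim 1.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Span zero for images of the pseudo-arc}

In this section we prove Theorem \ref{span} and its corollaries. We use Theorem \ref{main} in the following form, in which the second map need not be onto.

\begin{lemma}\label{lift}
Let $f$ be a map from a continuum $Y$ onto an atriodic tree-like continuum $X$, and let $g$ be any map from a continuum $Z$ into $X$. Then there are a continuum $D$, a map $\phi\colon D\to Y$, and a surjective map $\psi\colon D\to Z$ such that $f\circ\phi=g\circ\psi$.
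\end{lemma}

\begin{proof}
By Proposition \ref{weak}, some subcontinuum $Y'$ of $Y$ is mapped onto $g(Z)$. Apply Theorem~\ref{main} to $f\res Y'$ and $g$, over the base $g(Z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{span}]
The implication from (1) to (2) is Theorem \ref{known}. The pseudo-arc is chainable and so has span zero. Hence (2) implies (3).

Assume (3). Let $f\colon Y\to X$ be a surjective map, where $Y$ has span zero. Let $Z$ be a continuum, and let $g_1,g_2\colon Z\to X$ be maps with $g_1(Z)\subseteq g_2(Z)=K$. By Proposition \ref{weak} and compactness, there is a subcontinuum $Y'$ of $Y$ that is minimal with the property $f(Y')=K$.

Apply Lemma \ref{lift} twice to the map $f\res Y'$ onto $K$. First we get a continuum $D_1$, a map $\phi_1\colon D_1\to Y'$, and a surjective map $\psi_1\colon D_1\to Z$ with
\[
f\circ\phi_1=g_1\circ\psi_1.
\]
Then we get a continuum $D_2$, a map $\phi_2\colon D_2\to Y'$, and a surjective map $\psi_2\colon D_2\to D_1$ with
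\[
f\circ\phi_2=g_2\circ\psi_1\circ\psi_2.
\]
Since $f(\phi_2(D_2))=K$, the minimality of $Y'$ gives $\phi_2(D_2)=Y'$. So the image of $\phi_1\circ\psi_2$ is contained in the image of $\phi_2$. As $Y$ has span zero, there is $t\in D_2$ with $\phi_1(\psi_2(t))=\phi_2(t)$. Applying $f$, we see that $g_1$ and $g_2$ agree at $\psi_1(\psi_2(t))$. Thus $X$ has span zero.
\end{proof}

\begin{remark}
None of the three conditions in Theorem \ref{span}(2) can be dropped. The simple triod, the circle, and Ingram's continuum \cite{I} do not have span zero, and they satisfy the three possible pairs of these conditions.
\end{remark}

\begin{proof}[Proof of Corollary \ref{confluent}]
Let $f\colon Y\to X$ be confluent, where $Y$ has span zero. By Theorem~\ref{known}, $Y$ is atriodic and tree-like. McLean \cite{Mc} proved that confluent images of tree-like continua are tree-like, so $X$ is tree-like.

Suppose that $X$ contains a triod. Then it contains three continua $K_1,K_2,K_3$ with a common point $x$, none of which lies in the union of the other two. Fix $y\in f^{-1}(x)$. The component of $y$ in $f^{-1}(K_i)$ is mapped onto $K_i$. These three components contradict Lemma~\ref{three}(1) for $Y$. So $X$ is atriodic, and Theorem \ref{span} applies.
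\end{proof}

\begin{proof}[Proof of Corollary \ref{fpp}]
Such a continuum has span zero by Theorem \ref{span}. In the definition of span zero, let $g_1$ be a given self-map and let $g_2$ be the identity.
\end{proof}

\appendix
\section{}

Here we turn Theorem \ref{main} into a criterion.

\begin{theorem}
A tree-like continuum is atriodic if and only if each of its subcontinua is an amalgamation base.
\end{theorem}

\begin{proof}
One direction is Theorem \ref{main}. For the other, we check that a triod $K$ is never an amalgamation base. Write $K=K_1\cup K_2\cup K_3$, where the $K_i$ are continua, any two of which intersect in the same continuum $C$, and pick $p_i\in K_i\setminus C$.

Form $Y$ from disjoint copies of $K_1\cup K_2$ and $K_1\cup K_3$ by identifying the two copies of $p_1$. Form $Z$ from disjoint copies of $K$ and $K_2\cup K_3$ by identifying the two copies of $p_2$. Let $f\colon Y\to K$ and $g\colon Z\to K$ be the natural surjections. Suppose that a continuum $D$ and surjective maps $\phi\colon D\to Y$ and $\psi\colon D\to Z$ satisfy $f\circ\phi=g\circ\psi$.

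Let $D'$ be the preimage under $\psi$ of the attached copy of $K_2\cup K_3$. It is a proper closed subset of $D$, and $\psi$ takes its boundary to the point of attachment. Let $J$ be a component of $D'$ that contains a point over $p_3$. Since $J$ meets $\Bd(D')$, the set $f(\phi(J))=g(\psi(J))$ lies in $K_2\cup K_3$ and contains both $p_2$ and $p_3$. On the other hand, $f^{-1}(K_2\cup K_3)$ is the disjoint union of a copy of $K_2$ and a copy of $K_3$. The connected set $\phi(J)$ lies in one of them, so its image misses $p_3$ or $p_2$. This is a contradiction.
\end{proof}

\end{document}
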